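\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Counting ends and positive solutions]{Short proofs of estimates for
ends and for positive solutions to Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Munteanu, Schulze and Wang bounded the number of ends of a complete manifold
that satisfies a Sobolev inequality with a potential, and the growth order of
positive solutions to the associated Schr\"odinger equation. Short proofs of
both results are given. The first is obtained by cutting each end into
consecutive slabs and adding up one linear inequality, and the second by
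testing the equation against one explicit function. Both conclusions are
improved along the way. For shrinking gradient Ricci solitons the bound no
longer involves the entropy. The a priori assumption of polynomial growth is
removed, which answers a question of those authors.
\end{abstract}

\maketitle

\section{Introduction}

A gradient shrinking Ricci soliton is a complete manifold $(M^n,g)$ together
with a function $f$ for which $\mathrm{Ric}+\mathrm{Hess}(f)=\frac12 g$. Its
scalar curvature $S$ is nonnegative \cite{Ch}. A basic problem about such a
space is to estimate its number of ends $e(M)$. Here an end with respect to a
compact smooth domain $\Omega$ is an unbounded component of
$M\setminus\Omega$, and $e(M)$ is the supremum over $\Omega$ of the number of
these components.

All manifolds below are connected, complete, noncompact and of dimension
$n\ge2$. We fix $p\in M$ and write $r=d(p,\cdot)$ and
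$\mathrm V_p(R)=\mathrm{Vol}(B_p(R))$.

\begin{theorem}\label{soliton}
Let $(M^n,g)$ be a gradient shrinking Ricci soliton such that
\[
\alpha=\limsup_{R\to\infty}\frac1{\mathrm V_p(R)}
\int_{B_p(R)}(r^2S)^{\frac{n-1}2}<\infty .
\]
Then $e(M)\le C(n)(1+\alpha)$.
\end{theorem}

Munteanu, Schulze and Wang \cite[Theorem 1.1]{MSW} obtained a bound in terms
of $n$, $\alpha$ and Perelman's entropy. They derived it from a general
theorem on manifolds with a Sobolev inequality
\cite[Theorems 1.2 and 2.1]{MSW}. Our first aim is a simpler proof of that
theorem, which we state with an explicit bound.

\begin{theorem}\label{ends}
Let $1\le q\le n-1$ and $A>0$, and let $\sigma\ge0$ be a continuous function
on $(M^n,g)$. Assume that
\begin{equation}\label{sob}
\left(\int_M|\phi|^{\frac{qn}{n-q}}\right)^{\frac{n-q}n}
\le A\int_M\left(|\nabla\phi|^q+\sigma|\phi|^q\right)
\end{equation}
for all $\phi\in C_0^\infty(M)$, and that
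\[
\alpha=\limsup_{R\to\infty}\frac1{\mathrm V_p(R)}
\int_{B_p(R)}(r^q\sigma)^{\frac{n-1}q}
\qquad\text{and}\qquad
V_\infty=\limsup_{R\to\infty}\frac{\mathrm V_p(R)}{R^n}
\]
are finite. Then
\[
e(M)\le C(n)\max\{1,A\}^{\frac nq}\,(1+\alpha)\,V_\infty .
\]
In particular, $e(M)$ is bounded in terms of $n$, $A$, $\alpha$ and
$V_\infty$.
\end{theorem}

On a submanifold of Euclidean space with mean curvature vector $H$, inequality
\eqref{sob} holds with $q=1$, $\sigma=|H|$ and $A=C(n)$, by Allard \cite{A}
and Michael--Simon \cite{MS}. This gives \cite[Corollary 1.3]{MSW} in the
following form.

\begin{corollary}
Let $M^n$ be a complete submanifold of $\mathbb R^N$, and define $\alpha$ with
$q=1$ and $\sigma=|H|$. If $\alpha$ and $V_\infty$ are finite, then
$e(M)\le C(n)(1+\alpha)V_\infty$.
\end{corollary}

The proof in \cite{MSW} adapts Topping's method for diameter estimates
\cite{T1,T2}. Two pigeonhole arguments single out an end with little volume
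and little potential. An iteration over dyadic scales then produces, at every
point of a geodesic in that end, a ball on which $\int\sigma^{(n-1)/q}$ is at
least a multiple of the radius. Finally a covering lemma is applied to these
balls. Iterations of this kind can be shortened by choosing an extremal radius,
as in \cite{LW} and \cite[Section 2]{Wu}, but recent versions of the method
\cite{IRV,D} still find a ball at each point and then cover a geodesic. The
integral geometric approach of \cite{T3} is specific to surfaces in
$\mathbb R^3$. For counts of the ends of solitons under other hypotheses, see
\cite{Wu,BB}.

We keep Topping's idea that the length of a thin region is paid for by
$\int\sigma^{(n-1)/q}$, and implement it differently. We cut an arbitrary end
into consecutive slabs, each with volume a small fixed multiple of the $n$-th
power of its width. By \eqref{sob}, the width of a slab is at most one sixth of
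the total width of itself and its two neighbors, plus a potential term. Adding
these inequalities gives the theorem. No selection of an end, comparison of
scales or covering lemma is needed.

The second part of \cite{MSW} counts ends by means of positive solutions to
$\Delta u=\sigma u$, where $\sigma\ge0$ is smooth and not identically zero. In
that setting $M$ carries a proper Lipschitz function $\rho>0$ such that, for
some constants $m,R_0>0$,
\begin{equation}\label{rho}
\frac12\le|\nabla\rho|\le1\qquad\text{and}\qquad\Delta\rho\le\frac m\rho
\end{equation}
hold weakly where $\rho\ge R_0$. Put $D(t)=\{\rho<t\}$ and
$\Sigma(t)=\{\rho=t\}$, and let $\mathrm V(t)$ and $\mathrm A(t)$ be their
volume and area.

\begin{definition}[\cite{MSW}]
The mean value property $(\mathcal M)$ holds, with constants $A_0>0$ and
$\nu>1$, if
\[
\sup_{\Sigma(R)}u\le\frac{A_0}{\theta^{2\nu}\,\mathrm V((1+\theta)R)}
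\int_{D((1+\theta)R)\setminus D(R_0)}u
\]
whenever $0<\theta\le1$, $R\ge4R_0$, and $u>0$ satisfies
$\Delta u\ge\sigma u$ on $D(2R)\setminus D(R_0)$.
\end{definition}

For an exponent $q\ge1$, now unrelated to \eqref{sob}, the size of the
potential is measured by
\[
\alpha_q=\limsup_{R\to\infty}
\left(\frac{R^{2q}}{\mathrm A(R)}\int_{\Sigma(R)}\sigma^q\right)^{\frac1q}.
\]

\begin{theorem}\label{growth}
Assume \eqref{rho}, $(\mathcal M)$, and one of the following conditions:
\begin{enumerate}
\item[(i)] $q>\nu-\frac12$ and $\alpha_q<\infty$;
\item[(ii)] $q=\nu-\frac12$ and $\alpha_q\le\alpha_0$, where $\alpha_0>0$ is a
small constant depending only on $m$ and $A_0$.
\end{enumerate}
Then for every positive solution $u$ of $\Delta u=\sigma u$ on
$M\setminus D(R_0)$ there is a constant $\Lambda$ such that
\[
u\le\Lambda(\rho^\Gamma+1)\quad\text{on }M\setminus D(R_0).
\]
Here $\Gamma=\Gamma(m,A_0,\nu,q,\alpha_q)$ in case {\rm(i)}, and
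$\Gamma=8m+5$ in case {\rm(ii)}.
\end{theorem}

For solutions already known to grow polynomially, this is the main estimate of
\cite{MSW}, Theorem 1.6 there. Whether that assumption can be dropped is left
open in the paragraph following their statement. The exponent $q$ is
suppressed in their notation for $\Gamma$, but their value of $\Gamma$ depends
on it as ours does. An example in Section \ref{GR} shows that it must.

The proof in \cite{MSW} derives a nonlinear integro-differential inequality
with a shifted argument, and then lowers the assumed growth order by an
infinite induction. We borrow from it the use of H\"older's inequality together
with $(\mathcal M)$ on level sets, with $\theta$ inversely proportional to the
growth order. The rest is replaced by one integration by parts against
$(\rho^{-1}-R^{-1})_+^s$, in the spirit of Agmon's weighted estimates \cite{Ag}
and of the test function method \cite{MP}. This function vanishes outside
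$D(R)$, so no information about $u$ at infinity is required.

Let $\mathcal P$ be the linear span of the positive solutions of
$\Delta u=\sigma u$ on $M$. The next result is \cite[Theorem 1.8]{MSW} without
its hypothesis that $\rho^2\sigma$ be bounded.

\begin{theorem}\label{dim}
Under the assumptions of Theorem \ref{growth},
\[
e(M)\le\dim\mathcal P\le4^\Gamma A_0 .
\]
\end{theorem}

Section \ref{SE} contains the whole proof of Theorems \ref{ends} and
\ref{soliton}. The later sections are independent of it. Section \ref{ES}
compares $e(M)$ with $\dim\mathcal P$, Section \ref{GR} proves Theorem
\ref{growth}, and Section \ref{DE} completes the proof of Theorem \ref{dim}.
No result of \cite{MSW} is used.

\section{Sobolev inequality and ends}\label{SE}

Assume \eqref{sob}. By approximation it holds for all compactly supported
Lipschitz functions. Let $\omega_n$ be the volume of the unit ball of
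$\mathbb R^n$ and set
\[
\delta=\min\left\{2^{-n-1}\omega_n,\ (6^nA)^{-\frac nq}\right\}.
\]
For an end $E$, write $E(a,b)=E\cap\{a<r<b\}$. Its volume $|E(a,b)|$ is
continuous in $a$ and $b$, because the level sets of $r$ have measure zero.

\begin{lemma}\label{slab}
Let $E$ be an end with respect to $\Omega\subset B_p(a)$. For every $b>a$,
\[
b-a\le6\left(\frac{|E(a,b)|}\delta\right)^{\frac1n}
+\frac1\delta\int_{E(a,b)}\sigma^{\frac{n-1}q}.
\]
\end{lemma}

\begin{proof}
Put $t_0=a$. As long as $t_{j-1}<b$, let $t_j$ be the largest
$t\in(t_{j-1},b]$ with
\[
|E(t_{j-1},t)|\ge\delta\,(t-t_{j-1})^n .
\]
Since $r$ takes every value in $[a,b]$ on $E$, a slab of width $\ell$ in
$E(a,b)$ contains a ball of radius $\ell/2$. As $\delta<2^{-n}\omega_n$ and
$\overline{B_p(b)}$ is compact, the inequality holds whenever $t-t_{j-1}$ is
below a fixed positive number. So the $t_j$ are well defined, and $t_N=b$ for
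some $N$. Set
\[
F_j=E(t_{j-1},t_j),\qquad \ell_j=t_j-t_{j-1},\qquad
w_j=\frac1\delta\int_{F_j}\sigma^{\frac{n-1}q}.
\]
For $j<N$, maximality gives $|F_j|=\delta\ell_j^n$, and hence by H\"older's
inequality
\[
\int_{F_j}\left(\ell_j^{-q}+\sigma\right)
\le\delta\ell_j^{n-q}+\delta\,w_j^{\frac q{n-1}}\ell_j^{\,n-q-\frac q{n-1}}
\le2\delta\,(\ell_j+w_j)^{n-q}.
\]

For $2\le j\le N-2$, apply \eqref{sob} to the continuous function that equals
$1$ on $F_j$, is affine in $r$ on $F_{j-1}$ and on $F_{j+1}$, and vanishes
outside $E(t_{j-2},t_{j+1})$. Since $n-q\ge1$, we get
\[
(\delta\ell_j^n)^{\frac{n-q}n}
\le A\sum_{i=j-1}^{j+1}\int_{F_i}\left(\ell_i^{-q}+\sigma\right)
\le2A\delta\Bigg(\sum_{i=j-1}^{j+1}(\ell_i+w_i)\Bigg)^{n-q}.
\]
By the choice of $\delta$ we have $2A\delta^{q/n}\le6^{q-n}$, so
\[
\ell_j\le\frac16\sum_{i=j-1}^{j+1}(\ell_i+w_i).
\]
There are at most three other indices $j$. For them we use
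$\delta\ell_j^n\le|F_j|\le|E(a,b)|$. Summing over all $j$ gives
\[
\sum_j\ell_j\le3\left(\frac{|E(a,b)|}\delta\right)^{\frac1n}
+\frac12\sum_j\ell_j+\frac12\sum_jw_j .
\]
As $\sum_j\ell_j=b-a$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ends}]
Suppose $M$ has $k$ ends with respect to $\Omega$, and let
$\Omega\subset B_p(R)$. Apply Lemma \ref{slab} to each end $E$ with $a=R$ and
$b=2R$. One of the two terms on the right is at least $R/2$, and in either case
\[
\int_{E(R,2R)}\left(1+(r^q\sigma)^{\frac{n-1}q}\right)
\ge\delta\left(\frac R{12}\right)^n .
\]
Add over the ends, divide by $(2R)^n$ and let $R\to\infty$. This gives
$24^{-n}\delta k\le(1+\alpha)V_\infty$. Finally,
$\delta^{-1}\le C(n)\max\{1,A\}^{n/q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{soliton}]
If $n=2$, then $\mathrm{Ric}\ge0$, and $e(M)\le2$ by the Cheeger--Gromoll
splitting theorem. Let $n\ge3$. Normalize $f$ by $|\nabla f|^2+S=f$, and define
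the entropy $\mu$ by $e^\mu=(4\pi)^{-n/2}\int_Me^{-f}$. Li and Wang
\cite[Sections 1 and 2]{LW} proved that \eqref{sob} holds with $q=2$,
$\sigma=S$ and $A=C(n)e^{-2\mu/n}$, and that $V_\infty\le C(n)e^\mu$. Also
$V_\infty\le C(n)$ by \cite{CZ,HM}. Therefore
$\max\{1,A\}^{n/2}V_\infty\le C(n)$, and Theorem \ref{ends} gives the result.
\end{proof}

\section{Ends and solutions to Schr\"odinger equations}\label{ES}

From now on $\sigma\ge0$ is smooth and not identically zero. The solutions
below are constructed as in \cite[Section 3]{MSW}, following Li and Tam
\cite{LT}. We read off their independence from their fluxes.

\begin{proposition}\label{flux}
$e(M)\le\dim\mathcal P$.
\end{proposition}

\begin{proof}
Enlarging $\Omega$ does not decrease the number of ends. We may thus assume
that $p\in\Omega$, that $\sigma\not\equiv0$ on $\Omega$, and that all
components $E_1,\dots,E_k$ of $M\setminus\Omega$ are unbounded. Exhaust $M$ by
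connected compact smooth domains $\Omega_j$ containing $\Omega$ in their
interiors. Let $\eta$ denote the outer unit normal of $\Omega$ or $\Omega_j$.

Fix $i$. Let $v_j\ge0$ solve $\Delta v_j=\sigma v_j$ in $\Omega_j$, with $v_j$
constant on $E_i\cap\partial\Omega_j$ and zero on the rest of
$\partial\Omega_j$, the constant being chosen so that $v_j(p)=1$. By the
Harnack inequality and elliptic estimates, a subsequence converges locally
smoothly to a positive solution $u_i$ on $M$. For $l\ne i$ we have
$\partial_\eta v_j\le0$ on $E_l\cap\partial\Omega_j$, so
\[
\int_{\partial E_l}\partial_\eta v_j
=\int_{E_l\cap\partial\Omega_j}\partial_\eta v_j
-\int_{E_l\cap\Omega_j}\sigma v_j\le0 .
\]
Thus the matrix $\big(\int_{\partial E_l}\partial_\eta u_i\big)_{i,l}$ has
nonpositive entries off the diagonal. Its row sums are
$\int_\Omega\sigma u_i>0$. It is therefore strictly diagonally dominant, hence
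invertible, and $u_1,\dots,u_k$ are linearly independent.
\end{proof}

\section{Growth estimates}\label{GR}

Assume \eqref{rho} and $(\mathcal M)$, let $q\ge\max\{1,\nu-\frac12\}$, and put
\[
\varepsilon=2-\frac{2\nu-1}q\ge0,\qquad C_0=2\cdot10^4\,(m+1)(A_0+1).
\]
We need the elementary bound
\begin{equation}\label{area}
t\,\mathrm A(t)\le4(m+1)\mathrm V(t)\qquad\text{for almost every }t\ge4R_0 .
\end{equation}
To see it, test $\Delta\rho\le m/\rho$ against
$(\rho-\frac t2)_+\min\{1,(t-\rho)_+/h\}$ and let $h\to0$. By the co-area
formula this gives $\frac t2\int_{\Sigma(t)}|\nabla\rho|\le(m+1)\mathrm V(t)$
for almost every $t$.

\begin{theorem}\label{weighted}
Suppose $s\ge8m+3$ and $s^\varepsilon>C_0\alpha_q$. Then every positive
solution of $\Delta u=\sigma u$ on $M\setminus D(R_0)$ satisfies
\[
\int_{M\setminus D(R_0)}u\,\rho^{-s-2}<\infty .
\]
\end{theorem}

\begin{proof}
Let $\beta=s^\varepsilon/C_0>\alpha_q$. Choose $r_0\ge4R_0$ so that
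$\int_{\Sigma(t)}(\rho^2\sigma)^q\le\beta^q\mathrm A(t)$ for $t\ge r_0$. By
$(\mathcal M)$ and \eqref{area}, for almost every $t\ge r_0$ and all
$0<\theta\le1$,
\begin{equation}\label{level}
\int_{\Sigma(t)}\frac{(\rho^2\sigma)^q\,u}{|\nabla\rho|}
\le\frac{8(m+1)A_0\beta^q}{\theta^{2\nu}\,t}
\int_{D((1+\theta)t)\setminus D(R_0)}u .
\end{equation}
For $R>2r_0$ define
\[
\psi(t)=\Big(\frac1t-\frac1R\Big)_+,\qquad
w(t)=\frac{\psi(t)^{s-2}}{t^4},\qquad
J=\int_{M\setminus D(R_0)}u\,w(\rho)<\infty .
\]
As $R\to\infty$, $w(t)$ increases to $t^{-s-2}$. So it suffices to bound $J$
independently of $R$.

Since $t\psi\le1$, the $C^2$ function $\psi^s$ satisfies
$0\le-(\psi^s)'/t\le sw$ and $(\psi^s)''\ge s(s-1)w$. Hence \eqref{rho} gives,
weakly on $\{\rho>R_0\}$,
\[
\Delta\big(\psi(\rho)^s\big)\ge s\Big(\frac{s-1}4-m\Big)w(\rho)
\ge\frac{s^2}8\,w(\rho).
\]
Fix a smooth $0\le\chi\le1$ that vanishes on $D(r_0)$ and equals $1$ outside
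$D(2r_0)$. Multiply the last inequality by $\chi u$ and integrate by parts. The
functions $1-\chi$ and $\Delta(\chi u)-\chi\sigma u$ are supported in a fixed
compact set, while $\psi$ and $w$ are bounded on $[R_0,\infty)$ uniformly in
$R$. Therefore
\begin{equation}\label{parts}
\frac{s^2}8J\le\Lambda_0+\int_{M\setminus D(r_0)}\sigma u\,\psi(\rho)^s
\le\Lambda_0+I^{\frac1q}J^{1-\frac1q},
\end{equation}
where $\Lambda_0$ does not depend on $R$ and
\[
I=\int_{M\setminus D(r_0)}(\rho^2\sigma)^q\,
\big(\rho\,\psi(\rho)\big)^{2q}\,u\,w(\rho).
\]
The second step in \eqref{parts} is H\"older's inequality, combined with
$\psi^s=t^2(t\psi)^2w$.

To estimate $I$, use the co-area formula and \eqref{level} with
$\theta=\theta(t)=t\psi(t)/s$. Because $2q-2\nu\ge-1$, we have
$(t\psi)^{2q-2\nu}\le(t\psi)^{-1}$ for $t<R$, and so
\[
I\le8(m+1)A_0\beta^qs^{2\nu}\int_{r_0}^R\frac{\psi(t)^{s-3}}{t^6}
\bigg(\int_{D((1+\theta(t))t)\setminus D(R_0)}u\bigg)dt .
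\]
Now exchange the order of integration. If $\rho=\rho(x)<(1+\theta(t))t$, then
\[
t>\frac\rho2\qquad\text{and}\qquad
\psi(\rho)\ge\frac{1-\theta(t)}t-\frac1R=\frac{s-1}s\,\psi(t).
\]
Substituting $y=\psi(t)$, with $dy=-t^{-2}dt$, we see that the integral of
$\psi^{s-3}t^{-6}$ over all such $t\in(r_0,R)$ is at most
\[
\frac{16}{\rho^4}\int_0^{\frac s{s-1}\psi(\rho)}y^{s-3}\,dy
\le\frac{16e}{s-2}\,w(\rho)\le\frac{144}s\,w(\rho).
\]
Consequently $I\le\frac{C_0}{16}\beta^qs^{2\nu-1}J$. As $C_0\ge16$, it follows
that
\[
I^{\frac1q}J^{1-\frac1q}\le\frac{C_0}{16}\,\beta s^{2-\varepsilon}J
=\frac{s^2}{16}J .
\]
Inserting this in \eqref{parts} gives $J\le16\Lambda_0/s^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
In case (i) take $s=8m+3+(C_0\alpha_q)^{1/\varepsilon}$. In case (ii) take
$s=8m+3$ and $\alpha_0=1/(2C_0)$. Put $\Gamma=s+2$. By Theorem \ref{weighted},
there is a constant $\Lambda_1$ with
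\begin{equation}\label{L1}
\int_{D(t)\setminus D(R_0)}u\le\Lambda_1t^\Gamma\qquad\text{for }t\ge R_0 .
\end{equation}
Now $(\mathcal M)$ with $\theta=1$ gives $u\le\Lambda\rho^\Gamma$ where $\rho$
is large. On the remaining compact set $u$ is bounded.
\end{proof}

We close the section with an example, not used elsewhere, which shows that
$\Gamma$ has to depend on $q$. For $b\ge2$, give $\mathbb R\times\mathbb S^2$
a metric and a potential with
\[
\begin{array}{lll}
g=dt^2+t^2g_{\mathbb S^2},&\sigma=0&\text{for }t\le-1,\\[2pt]
g=dt^2+b^{-2}t^2g_{\mathbb S^2},&\sigma=b(b+1)t^{-2}&\text{for }t\ge1,
\end{array}
\]
and with $\{|t|\le1\}$ of volume at most $1$. Take $\rho=\max\{|t|,1\}$ and
$R_0=m=2$. Then \eqref{rho} holds and $\mathrm V(R)\le CR^3$. Here and below
$C$ is independent of $b$.

Property $(\mathcal M)$ holds with $\nu=\frac32$ and $A_0$ independent of $b$.
This is clear on the Euclidean end. On the other end, let $v$ be a positive
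subsolution, $U(\tau)=\int_{\{|t-R|<\tau R\}}v$ and $h=\min\{\theta,1/b\}$. The
geometry near $\{t=R\}$ is uniformly bounded at scale $hR$, so the local mean
value inequality for subharmonic functions gives
$\sup_{\{t=R\}}v\le C(hR)^{-3}U(\theta/8)$. This suffices if $\theta\le1/b$.
Otherwise, test $\Delta v\ge\sigma v$ against a cut-off in $t$ to get
$U(\tau)\le C(b\tau)^{-2}U(2\tau)$ for $\tau\le\frac14$. Two applications give
$\sup_{\{t=R\}}v\le C(\theta R)^{-3}U(\theta/2)$, as required.

Finally, $\alpha_q=(b^2+b)(b^2+1)^{-1/q}$, which equals $2$ for some
$q>1=\nu-\frac12$. The function equal to $1$ on the first end and to $t^b$ on
the second is a positive solution of growth order $b$. So the order is not
controlled by $m$, $A_0$, $\nu$ and $\alpha_q$ alone.

\section{Dimension estimate}\label{DE}

The last step is P. Li's determinant argument \cite{L}; see also Colding and
Minicozzi \cite{CM}. We reproduce it to keep the paper self-contained.

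\begin{proof}[Proof of Theorem \ref{dim}]
The first inequality is Proposition \ref{flux}. For the second, let
$u_1,\dots,u_k$ be linearly independent positive solutions on $M$, let $W$ be
their span, and set $G(R)=\det\big(\int_{D(R)}u_iu_j\big)$. For large $R$,
Theorem \ref{growth} and \eqref{L1} give
\begin{equation}\label{gram}
0<G(R)\le CR^{2k\Gamma},
\end{equation}
with $C$ independent of $R$.

If $v\in W$ and $\tau>0$, then $v^2+\tau u_1$ is a positive subsolution.
Applying the maximum principle and $(\mathcal M)$, and letting $\tau\to0$, we
obtain
\[
\sup_{D(R)}v^2\le\frac{A_0}{\mathrm V(2R)}\int_{D(2R)}v^2 .
\]
Let $v_1,\dots,v_k$ be a basis of $W$ that is orthonormal in $L^2(D(2R))$. For
$x\in D(R)$, the choice $v=\sum_iv_i(x)v_i$ gives
$\sum_iv_i(x)^2\le A_0/\mathrm V(2R)$. So the positive definite matrix
$\big(\int_{D(R)}v_iv_j\big)$ has trace at most $A_0$. Its determinant is
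$G(R)/G(2R)$, and the arithmetic-geometric mean inequality yields
\[
G(2R)\ge(k/A_0)^k\,G(R)
\]
for all large $R$. Iterating and comparing with \eqref{gram}, we conclude that
$k\le4^\Gamma A_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of
second-order elliptic equations}, Mathematical Notes 29, Princeton University
Press, 1982.

\bibitem{A} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of
Math. 95 (1972), 417--491.

\bibitem{BB} A. Bertellotti and R. Buzano, \emph{Ends of (singular) Ricci
shrinkers}, arXiv:2407.04131.

\bibitem{CZ} H.-D. Cao and D. Zhou, \emph{On complete gradient shrinking Ricci
solitons}, J. Differential Geom. 85 (2010), 175--185.

\bibitem{Ch} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow},
J. Differential Geom. 82 (2009), 363--382.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Harmonic functions on
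manifolds}, Ann. of Math. 146 (1997), 725--747.

\bibitem{D} Q. Deng, \emph{An $L^2$ Michael--Simon inequality in manifolds with
nonnegative Ricci curvature}, arXiv:2612.02235.

\bibitem{HM} R. Haslhofer and R. M\"uller, \emph{A compactness theorem for
complete Ricci shrinkers}, Geom. Funct. Anal. 21 (2011), 1091--1116.

\bibitem{IRV} D. Impera, M. Rimoldi and G. Veronelli, \emph{Sobolev and
Michael--Simon inequalities via the ABP method beyond Euclidean volume growth},
arXiv:2606.17697.

\bibitem{L} P. Li, \emph{Harmonic sections of polynomial growth}, Math. Res.
Lett. 4 (1997), 35--44.

\bibitem{LT} P. Li and L.-F. Tam, \emph{Harmonic functions and the structure of
complete manifolds}, J. Differential Geom. 35 (1992), 359--383.

\bibitem{LW} Y. Li and B. Wang, \emph{Heat kernel on Ricci shrinkers}, Calc.
Var. Partial Differential Equations 59 (2020), Paper No. 194;
arXiv:1901.05691.

\bibitem{MS} J. H. Michael and L. M. Simon, \emph{Sobolev and mean-value
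inequalities on generalized submanifolds of $\mathbb R^n$}, Comm. Pure Appl.
Math. 26 (1973), 361--379.

\bibitem{MP} E. Mitidieri and S. I. Pohozaev, \emph{A priori estimates and
blow-up of solutions to nonlinear partial differential equations and
inequalities}, Proc. Steklov Inst. Math. 234 (2001), 1--362.

\bibitem{MSW} O. Munteanu, F. Schulze and J. Wang, \emph{Positive solutions to
Schr\"odinger equations and geometric applications}, J. Reine Angew. Math. 774
(2021), 185--217. Statement numbers refer to arXiv:2007.07191.

\bibitem{T1} P. M. Topping, \emph{Diameter control under Ricci flow}, Comm.
Anal. Geom. 13 (2005), 1039--1055.

\bibitem{T2} P. M. Topping, \emph{Relating diameter and mean curvature for
submanifolds of Euclidean space}, Comment. Math. Helv. 83 (2008), 539--546.

\bibitem{T3} P. M. Topping, \emph{Sharp diameter estimates via integral
geometry}, arXiv:2610.34367.

\bibitem{Wu} J.-Y. Wu, \emph{Counting ends on shrinkers}, arXiv:2112.06158.

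\end{thebibliography}

\end{document}
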